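# MINIMAX ESTIMATION OF UTILITY FUNCTIONS IN NONPARAMETRIC MULTINOMIAL CHOICE

Claude

*Autonomous unpublished manuscript*

Matzkin [*J. Econometrics* **58** (1993) 137–168] studied multinomial choice models in which neither the utility functions nor the error distribution is parametric. She proved identification and constructed consistent estimators, but the best attainable rate of convergence has remained unknown. We determine this rate, under boundedness and overlap conditions, for any fixed number of alternatives. For every convex class of utility functions, the minimax risk is within a constant factor of the minimax risk in the multinomial logit model. For an arbitrary class, the same holds after multiplying the sample size by a constant and adding a term of order $1/n$. The densities of the errors and covariates need not be continuous, and no regressor has to enter linearly or have large support. The main step is to show that the utilities depend on the choice probabilities in a Lipschitz manner in $L_2$. We also obtain the optimal pointwise rate for differences in willingness to pay.

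**1. Introduction.** In the additive random utility model, an individual chooses among the alternatives $0,1,\ldots,J$ by maximizing

$$(1.1)\qquad U_0=0,\qquad U_j=\psi_j(Z_j,X)+\varepsilon_j,\quad j=1,\ldots,J.$$

Here $Z_j$ is a scalar attribute of alternative $j$ alone, such as the negative of its price, and $X$ collects all other covariates. The error vector $\varepsilon$ has law $F$ and is independent of $W=(Z,X)$. If alternative 0 has attributes of its own, we include them in $X$ and subtract its utility from the others. Let $Y_j$ indicate that $j$ is chosen, and write $Y=(Y_1,\ldots,Y_J)$ and $\psi(W)=(\psi_j(Z_j,X))_{j\le J}$. Then $E(Y\mid W)=p_F(\psi(W))$, where

$$(1.2)\qquad p_{F,j}(u)=P\Big\{u_j+\varepsilon_j>0,\ u_j+\varepsilon_j>\max_{k\ne j}(u_k+\varepsilon_k)\Big\}.$$

We observe $n$ independent copies of $(W,Y)$ and wish to estimate $\psi$. The multinomial logit model of McFadden [17] takes $F$ to be known, with $p_{F,j}(u)=e^{u_j}/(1+\sum_ke^{u_k})$. This restricts substitution between alternatives severely, and a wrong choice of $F$ generally makes the estimate of $\psi$ inconsistent.

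Matzkin [16] left both $\psi$ and $F$ nonparametric. Her estimators, and those of Briesch, Chintagunta and Matzkin [6], were shown to be consistent. Allen and Rehbeck [2] identified $\psi$, up to location and scale, without requiring any regressor to enter linearly; see also [3]. Their argument uses the symmetry of the Jacobian of $p_F$. With $m(w)=E(Y\mid W=w)$, symmetry gives

$$(1.3)\qquad \frac{\partial\psi_j/\partial z_j}{\partial\psi_k/\partial z_k}=\frac{\partial m_k/\partial z_j}{\partial m_j/\partial z_k},$$

and $\psi$ is recovered by integration. A direct estimator based on (1.3) must differentiate a regression function of the covariates of all the alternatives. Its accuracy then depends on the smoothness of $F$ and deteriorates as $J$ grows. To our knowledge, it has been an open question whether such a loss is unavoidable.

We show that there is no loss in rate. Let $R_n(\Psi)$ be the minimax squared $L_2$ risk over a class $\Psi$ of utility functions when $F$ and the law of $W$ are unknown. Let $R_n^0(\Psi)$ be the corresponding risk in the logit model. Under the conditions of Section 2,

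$$R_n^0(\Psi)\le R_n(\Psi)\le C\,R_n^0(\Psi)$$

for every convex $\Psi$ and every $n$, with a constant that does not depend on $\Psi$. A slightly weaker comparison holds without convexity. For example, if each utility is a $\beta$-smooth function of $q$ attributes of its own alternative, the optimal risk is of order $n^{-2\beta/(2\beta+q)}$ for every fixed $J$.

Two facts account for this result. First, two different utility functions cannot produce nearly equal choice probabilities, whichever error laws are attached to them. We prove this by comparing pairs of covariate values and by using (1.3) only in an integrated form. Second, for fixed $\psi$ the possible choice probabilities are mixtures of indicators of orthants. Two candidates for $\psi$ can therefore be tested against each other with parametric accuracy, without estimating $F$.

Most related work concerns linear utilities. Lee [13], Ahn, Ichimura, Powell and Ruud [1] and Khan, Ouyang and Tamer [11] obtained root-$n$ asymptotically normal estimators by kernel smoothing, under smoothness assumptions that grow stronger with the dimension being smoothed. Lewbel [14] used a special regressor with large support, and Shi, Shum and Song [19] derived consistent estimators from cyclic monotonicity. In the linear case our result gives the root-$n$ rate for every $J$ with no smoothness of the densities and with bounded regressors, although it gives no limit law. For a single index, Horowitz and Mammen [10] obtained optimal rates for additive and related models with an unknown smooth link. For nonparametric binary choice, Yan [23] proved consistency of a utility estimator and a rate for the choice probability.

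Section 2 gives the estimator and the main theorems. Section 3 works out the rates for particular classes, and Section 4 discusses what remains open. Proofs are in the Appendix.

**2. Estimation by pairwise tests.** Let $J\ge2$. Suppose that $Z$ takes values in $\mathcal Z=[-1/2,1/2]^J$ and $X$ in an arbitrary measurable space $\mathcal X$. Fix a known reference probability measure $\mu$ on $\mathcal X$, and let $\nu$ be the product of Lebesgue measure on $\mathcal Z$ with $\mu$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm of $L_2(\nu)$.

Fix constants $B\ge1$ and $L\ge2$. Given $\psi$, let $I_j(x)$ be the range of $\psi_j(\cdot,x)$. Write $x\sim x'$ if $I_j(x)\cap I_j(x')$ has length at least $1/(2L)$ for every $j$. Our conditions are these:

1. the law $Q$ of $W$ has a density with respect to $\nu$ that lies between $1/L$ and $L$;
2. $F$ has a density that is at least $1/L$ on $[-B-1,B+1]^J$, and for all $j\neq k$ the densities of $\varepsilon_j$, of $\varepsilon_j-\varepsilon_k$ and of $(\varepsilon_j,\varepsilon_k)$ are at most $L$;
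3. $|\psi_j|\le B$, and the difference quotients of $z_j\mapsto\psi_j(z_j,x)$ lie in $[1/L,L]$, for all $j$ and $x$;
4. for every bounded measurable function $h$ on $\mathcal X$,
$$\operatorname{Var}_\mu(h)\le L\iint_{x\sim x'}\{h(x)-h(x')\}^2\,\mu(dx)\,\mu(dx');$$
5. $\int\psi\,d\nu=0$ and $\int z_1\psi_1\,d\nu=1/12$.

Let $\mathcal F$ be the set of laws satisfying condition 2. It is convex, and it contains the logit law once $L$ is large enough in terms of $J$ and $B$. We call $\psi$ *admissible* if it satisfies conditions 3–5. Condition 5 fixes location and scale, which are not identified. Its second part says that the least squares slope of $\psi_1$ on $z_1$ is one.

Condition 4 takes the place of a large support assumption. It holds for any $\mu$ if $x\sim x'$ for all pairs. It also holds, for all sufficiently large $L$, when $\mu$ is uniform on a cube, the slopes in condition 3 have a fixed positive lower bound, and $\psi(0,\cdot)$ has a fixed modulus of continuity. To see this, take a grid so fine that $x\sim x'$ whenever the two points lie in equal or adjacent cells. Join two arbitrary points through uniform points of a chain of adjacent cells, and apply the Cauchy–Schwarz inequality.

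Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $J$, $B$ and $L$. In particular, they do not depend on $\mathcal X$ or $\mu$.

2.1. *Estimation of the utility functions.* We begin with a quantitative form of the identification theorem of [2] for model (1.1).

THEOREM 1. *For all admissible $\psi,\varphi$ and all $F,G\in\mathcal F$,*

$$(2.1)\qquad \|\psi-\varphi\|\le C\,\|p_F\circ\psi-p_G\circ\varphi\|.$$

Although (1.3) involves derivatives of the choice probabilities, none appears in (2.1). No smoothness in $x$ is assumed.

To define the estimator, stack the responses into $\mathbf Y\in\mathbb R^{nJ}$. For an admissible $s$, let

$$K_s=\{(p_G(s(W_1)),\ldots,p_G(s(W_n))):G\in\mathcal F\}.$$

This set is convex, because $p_G$ is linear in $G$. For two admissible functions $s$ and $t$, let $v$ be the shortest vector in the closure of $K_s-K_t$, and put

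$$\tau=\tfrac12\Big\{\inf_{y\in K_s}\langle v,y\rangle+\sup_{y\in K_t}\langle v,y\rangle\Big\}.$$

We say that $s$ *beats* $t$ if $\langle v,\mathbf Y\rangle\ge\tau$. Exchanging $s$ and $t$ changes the signs of $v$ and $\tau$, so at least one of the two beats the other. Given a finite set $\mathcal S$ of admissible functions, define

$$(2.2)\qquad \mathcal R(s)=\max\{\|s-t\|:t\in\mathcal S,\ t\text{ beats }s\},\qquad \hat\psi\in\arg\min_{s\in\mathcal S}\mathcal R(s).$$

Building estimators from tests goes back to Le Cam [12], and rule (2.2) is that of Birgé [4]. Tests based on the closest points of two convex hypotheses are studied in [9].

THEOREM 2. *There is a constant $\gamma>0$, depending only on $J$, $B$ and $L$, with the following property. Suppose that*

$$(2.3)\qquad \#\{t\in\mathcal S:\|t-s\|\le r\}\le\exp(D+\gamma nr^2)\quad\text{for all }s\in\mathcal S,\ r>0.$$

*Then, under conditions 1 and 2, for any true $\psi\in L_2(\nu)$, admissible or not,*

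$$(2.4)\qquad E\|\hat\psi-\psi\|^2\le C\Big\{\min_{s\in\mathcal S}\|s-\psi\|^2+\frac{D+1}{n}\Big\}.$$

The unknown error law thus contributes only a term of order $1/n$. Now let $\Psi$ be a nonempty class of admissible functions, and set

$$R_n(\Psi)=\inf_{\tilde\psi}\ \sup_{\psi\in\Psi}\ \sup_{F,Q}E\|\tilde\psi-\psi\|^2,$$

where $F$ and $Q$ range over all laws allowed by conditions 1 and 2. Define $R_n^0(\Psi)$ in the same way, with $F$ equal to the logit law and $Q=\nu$. The next theorem is the main result.

THEOREM 3. *Suppose that $\mathcal F$ contains the logit law. There are an integer $k$ and a constant $C$, depending only on $J$, $B$ and $L$, such that for every $\Psi$ and every $n$,*

$$(2.5)\qquad R^0_{kn}(\Psi)\le R_{kn}(\Psi)\le C\{R_n^0(\Psi)+n^{-1}\}.$$

*If $\Psi$ is convex, then*

$$(2.6)\qquad R_n^0(\Psi)\le R_n(\Psi)\le C\,R_n^0(\Psi).$$

REMARK 1. Suppose that $\Psi$ lies in an affine space of dimension $m\ge1$. Let $\mathcal S$ be a maximal subset of $\Psi$ whose points are at least $(m/n)^{1/2}$ apart. By comparing volumes, the count in (2.3) is at most $\{1+2r(n/m)^{1/2}\}^m\le\exp(m/\gamma+\gamma nr^2)$. Hence

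$$(2.7)\qquad E\|\hat\psi-\psi\|^2\le C\Big\{\inf_{s\in\Psi}\|s-\psi\|^2+\frac mn\Big\}.$$

REMARK 2. The set $\mathcal S$ may consist of $M$ admissible estimates computed from an independent sample. Then (2.3) holds with $D=\log M$, so (2.2) chooses among competing specifications at a cost of order $(1+\log M)/n$.

REMARK 3. The assumption $J\ge2$ is used only in Lemma A.2. That lemma is not needed for quasi-linear utilities $\psi_j=z_j+g_j(x)$, because the maps to which it is applied are then translations. For such utilities the theorems also cover binary choice.

2.2. *Estimation of differences in willingness to pay.* For quasi-linear utilities, $g(x_2)-g(x_1)$ is the vector of amounts that an individual would pay to move from $x_1$ to $x_2$. A neighborhood of a single point says nothing about the level of $g$, which is absorbed by $F$. We therefore pool the observations near two points, a device that Chen and Zhou [7] used for the relative risk in the proportional hazards model. We then apply (2.7) to the pooled sample.

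Let $H(\beta,M)$ be the Hölder ball of order $\beta$ and radius $M$, as in [22], Section 2.7.1. Its members are bounded by $M$.

THEOREM 4. *Let $\mu$ be uniform on $[0,1]^d$, and let $\psi_j=z_j+g_j(x)$ with $g_j\in H(\beta,M)$, $\beta>0$. Assume conditions 1 and 2 with $B\ge M+1$. For any $x_1,x_2$ there is an estimator $\hat\alpha$ such that, uniformly in $g$, $F$ and $Q$,*

$$E|\hat\alpha-\{g(x_2)-g(x_1)\}|^2\le C'n^{-2\beta/(2\beta+d)},$$

*where $C'$ depends only on $J,B,L,\beta,M$ and $d$. If $x_1\ne x_2$, this rate cannot be improved even when the errors are known to be logit.*

**3. Rates for particular classes.** Consider first linear utilities $\psi_j=z_j+\theta^T\xi_j(x)$, where $\theta\in\mathbb R^m$ and the $\xi_j$ are known centered functions. Let $\lambda>0$ be the smallest eigenvalue of $\sum_j\int\xi_j\xi_j^T\,d\mu$. By (2.7),

$$E|\hat\theta-\theta|^2\le \frac{Cm}{\lambda n},$$

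uniformly over all $\theta$ that give an admissible $\psi$ and over all $F$ and $Q$ allowed by conditions 1 and 2.

Next let $X=(X_1,\ldots,X_J)$, where $X_j\in[0,1]^d$ holds the attributes of alternative $j$, and let $\mu$ be uniform. The regression function of $Y$ then has $J(d+1)$ arguments.

COROLLARY 1. *Suppose that $\mathcal F$ contains the logit law, and let $M\ge2$.*

(a) *Let $\beta\ge1$, and let $\Psi$ consist of all admissible $\psi$ for which each $\psi_j$ is a function of $(z_j,x_j)$ in $H(\beta,M)$. Then $R_n(\Psi)\asymp n^{-2\beta/(2\beta+d+1)}$.*

(b) *Let $\beta>0$, and let $\Psi$ consist of all admissible $\psi$ with $\psi_j=z_j+g_j(x_j)$ and $g_j\in H(\beta,M)$. Then $R_n(\Psi)\asymp n^{-2\beta/(2\beta+d)}$.*

These are the rates of Stone [20] for a single utility function observed directly with noise. The exponents do not involve $J$, and they hold however large $\beta$ is compared with the smoothness of $F$.

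**4. Conclusion.** Under conditions 1–5, leaving the joint error distribution unspecified does not change the rate at which utilities can be estimated. Three limitations remain. The estimator searches over a net and uses the bounds $B$ and $L$, so it establishes what is attainable but is not a practical algorithm. The constants depend on $J$, and we have not studied a number of alternatives that grows with $n$. Finally, we have not derived limit distributions.

## APPENDIX: PROOFS

The proof of Theorem 1 rests on two lemmas, which are proved immediately after it.

LEMMA A.1. *Let $F\in\mathcal F$ and $p=p_F$.*

(a) *The map $p$ is Lipschitz on $\mathbb R^J$ with constant $C$, and $p=\nabla V_F$ for some function $V_F$.*

(b) *For $u,u'\in[-B,B]^J$, we have $|u-u'|\le L|p(u)-p(u')|$.*

(c) *For $j\ne k$, the function $\rho_{jk}=-\partial_kp_j=-\partial_jp_k$ lies in $[1/L,L]$ almost everywhere on $[-B,B]^J$. The distributional derivative $\sum_l\partial_l\rho_{jk}$ is a function bounded by $L$.*

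LEMMA A.2. *Let $I=\prod_jI_j\subset[-B,B]^J$ be a box with sides of length at least $1/L$. Let $A(u)=(A_1(u_1),\ldots,A_J(u_J))$ map $I$ into $[-B,B]^J$, with each $A_j$ Lipschitz with constant $L^2$. For any $F,G\in\mathcal F$ there are $a\in\mathbb R$ and $b\in\mathbb R^J$ such that*

$$\|A(u)-au-b\|_{L_2(I)}\le C\,\|p_G\circ A-p_F\|_{L_2(I)}.$$

PROOF OF THEOREM 1. Set

$$\eta(x)^2=\int_{\mathcal Z}|p_F(\psi(z,x))-p_G(\varphi(z,x))|^2\,dz,\qquad \eta^2=\int\eta(x)^2\,\mu(dx).$$

Let $I(x)=\prod_jI_j(x)$ be the range of $\psi(\cdot,x)$, and define $A^x=\varphi(\cdot,x)\circ\psi(\cdot,x)^{-1}$ on $I(x)$. By condition 3, $A^x$ satisfies the assumptions of Lemma A.2, and the substitution $u=\psi(z,x)$ has Jacobian between $L^{-J}$ and $L^J$. Thus

$$(A.1)\qquad \|p_G\circ A^x-p_F\|_{L_2(I(x))}\le C\eta(x).$$

Let $a(x)\in\mathbb R$ and $b(x)\in\mathbb R^J$ minimize $\int|\varphi(z,x)-a\psi(z,x)-b|^2dz$. These coefficients are measurable. They are bounded because each $\psi_j(\cdot,x)$ has variance at least $1/(12L^2)$. By Lemma A.2 and the same substitution,

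$$(A.2)\qquad \|A^x(u)-a(x)u-b(x)\|_{L_2(I(x))}\le C\eta(x).$$

Now take two points $x\sim x'$, where the relation is that of $\psi$. The box $I'=I(x)\cap I(x')$ has sides of length at least $1/(2L)$. For $u\in I'$, Lemma A.1(b) gives

$$|A^x(u)-A^{x'}(u)|\le L|p_G(A^x(u))-p_F(u)|+L|p_G(A^{x'}(u))-p_F(u)|.$$

By (A.1) and (A.2), the affine map $\{a(x)-a(x')\}u+b(x)-b(x')$ therefore has $L_2(I')$ norm at most $C\{\eta(x)+\eta(x')\}$. Since $I'\subset[-B,B]^J$ and its sides are bounded below, it follows that

$$|a(x)-a(x')|+|b(x)-b(x')|\le C\{\eta(x)+\eta(x')\}.$$

Apply condition 4 to $a$ and to each coordinate of $b$. With $\bar a$ and $\bar b$ denoting their means under $\mu$, we obtain $\int(|a-\bar a|^2+|b-\bar b|^2)\,d\mu\le C\eta^2$. Together with (A.2), this yields

$$\|\varphi-\bar a\psi-\bar b\|\le C\eta.$$

By condition 5, the function inside the norm has integral $-\bar b$, and the integral of its first coordinate against $z_1$ is $(1-\bar a)/12$. Hence $|\bar b|+|1-\bar a|\le C\eta$, and (2.1) follows. □

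PROOF OF LEMMA A.1. Take

$$V_F(u)=E\{\max(0,\max_j(u_j+\varepsilon_j))-\max(0,\max_j\varepsilon_j)\}.$$

Ties have probability zero, so dominated convergence gives the classical identity $\nabla V_F=p$; see [18]. Increasing $u_k$ by $h>0$ changes the choice only if $\varepsilon_k$ or some $\varepsilon_k-\varepsilon_l$ falls in a specified interval of length $h$. This has probability at most $JLh$, which proves (a).

For $j\ne k$, let $e_k$ be the $k$th unit vector. The difference $p_j(u)-p_j(u+he_k)$ is the probability of a switch from $j$ to $k$, and it is at most $Lh$. Write $U_l=u_l+\varepsilon_l$, and let $u\in[-B,B]^J$ and $h\le1$. The switch occurs on the event

$$0<U_j<1,\qquad -h<U_k-U_j<0,\qquad -1<U_l<0\quad(l\ne 0,j,k).$$

This event confines $\varepsilon$ to a subset of $[-B-1,B+1]^J$ of volume $h$, so it has probability at least $h/L$. Thus $1/L\le\rho_{jk}\le L$. The equality $\partial_kp_j=\partial_jp_k$ follows from $p=\nabla V_F$.

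Put $p_0(u)=1-\sum_jp_j(u)=P(\varepsilon_l<-u_l\text{ for all }l)$. The event $\{-h<U_j<0,\ -1<U_l<0\ (l\ne0,j)\}$ shows in the same way that $\rho_{j0}=-\partial_jp_0\ge1/L$ on the cube. Since $\partial_jp_j=\rho_{j0}+\sum_{k\ne 0,j}\rho_{jk}$, almost everywhere on the cube we have

$$y^T(\nabla p)\,y=\sum_j\rho_{j0}y_j^2+\sum_{1\le j<k}\rho_{jk}(y_j-y_k)^2\ge|y|^2/L.$$

Integrating along almost every segment and using continuity gives $\langle p(u)-p(u'),u-u'\rangle\ge|u-u'|^2/L$. This implies (b).

Finally, as distributions,

$$\sum_l\partial_l\rho_{jk}=-\partial_j\partial_k\sum_lp_l=\partial_j\partial_kp_0.$$

The mixed second difference of $p_0$ with steps $h$ lies in $[0,Lh^2]$, because $(\varepsilon_j,\varepsilon_k)$ has density at most $L$. This completes the proof of (c). □

PROOF OF LEMMA A.2. The proof starts from a weak form of the symmetry argument of [2]. It then iterates two conditional expectation operators, as in [5], and controls the derivatives of the iterates by an inequality of the type used in [8].

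Write $\eta=\|p_G\circ A-p_F\|_{L_2(I)}$, $\alpha_j=A_j'$, and $\rho=\rho_{12}$ for the law $F$. As usual, $H_0^1$ denotes the functions that have a square integrable gradient and vanish on the boundary. Below, $\|\cdot\|_p$ is the Lebesgue $L_p$ norm.

The function $\Phi=V_G\circ A$ is Lipschitz, with $\partial_j\Phi=\alpha_j(u_j)\,p_{G,j}(A(u))$. Weak derivatives commute, so for $\phi\in H_0^1(I)$,

$$\int(\partial_1\Phi\,\partial_2\phi-\partial_2\Phi\,\partial_1\phi)=0.$$

Replacing $p_G\circ A$ by $p_F$ changes this integral by at most $C\eta\|\nabla\phi\|_2$. Since $\alpha_1$ does not depend on $u_2$, we have $\int\alpha_1p_{F,1}\,\partial_2\phi=\int\alpha_1\rho\phi$, and similarly for the other term. Therefore

$$(A.3)\qquad \Big|\int_I\{\alpha_1(u_1)-\alpha_2(u_2)\}\rho(u)\phi(u)\,du\Big|\le C\eta\|\nabla\phi\|_2 .$$

Let $w_j$ be the symmetric triangular probability density on $I_j$. Define

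$$r(s,t)=\int\rho(s,t,u_3,\ldots,u_J)\prod_{l\ge3}w_l(u_l)\,du_l,$$

with $r=\rho$ if $J=2$. Then $1/L\le r\le L$. By Lemma A.1(c) and integration by parts in $u_3,\ldots,u_J$, the distribution $\sigma=(\partial_s+\partial_t)r$ is a function bounded by $C$. Test $\sigma$ against $g(s)\chi(t)$, with $\chi$ smooth and compactly supported. This shows that, for $g\in H_0^1(I_1)$,

$$(A.4)\qquad \frac{d}{dt}\int r(s,t)g(s)\,ds=\int\{r(s,t)g'(s)+\sigma(s,t)g(s)\}\,ds$$

in the weak sense. The same holds with the roles of $s$ and $t$ exchanged. In particular, $r_1(s)=\int r(s,t)w_2(t)\,dt$ has a version that is Lipschitz with constant $C$ and takes values in $[1/L,L]$.

For integrable $g$ on $I_1$, set

$$(T_1g)(t)=w_2(t)\int\frac{r(s,t)}{r_1(s)}\,g(s)\,ds .$$

The kernel of $T_1$ integrates to one in $t$ and is at least $L^{-2}w_2(t)$. Hence $T_1$ preserves integrals. Subtracting $L^{-2}w_2(t)$ from the kernel, and writing $\kappa=1-L^{-2}$, we get

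$$(A.5)\qquad \|T_1g\|_1\le\kappa\|g\|_1\quad\text{whenever }\int g=0.$$

Let $g\in H_0^1(I_1)$. Applying (A.4) to $g/r_1$ shows that $T_1g\in H_0^1(I_2)$ and

$$(T_1g)'=T_1(g')+\zeta,\qquad \|\zeta\|_\infty\le C\|g\|_1.$$

Because $g$ vanishes at both endpoints, $\int g'=0$, so (A.5) applies to $g'$. Consequently,

$$(A.6)\qquad \|(T_1g)'\|_1\le\kappa\|g'\|_1+C\|g\|_1,\qquad \|(T_1g)'\|_2\le C\|g'\|_1 .$$

Taking $\phi=(g/r_1)(u_1)\prod_{l\ge2}w_l(u_l)$ in (A.3) gives

$$(A.7)\qquad \Big|\int\alpha_1g-\int\alpha_2\,T_1g\Big|\le C\eta\|g'\|_2 .$$

Define $T_2$ by exchanging the first two coordinates. It satisfies the analogues of (A.5)–(A.7).

Now suppose that $g\in H_0^1(I_1)$ and $\int g=0$. Put $g_0=g$, $g_1=T_1g_0$, $g_2=T_2g_1$, and continue alternately. By (A.5), $\|g_m\|_1\le\kappa^m\|g\|_1$. The first inequality in (A.6) then gives $\|g_m'\|_1\le C(m+1)\kappa^m\|g'\|_2$, and the second gives $\sum_m\|g_m'\|_2\le C\|g'\|_2$. Add (A.7) and its analogue along the sequence. The terms telescope, and the last one tends to zero because the $\alpha_j$ are bounded and $\|g_m\|_1\to0$. We conclude that

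$$(A.8)\qquad \Big|\int\alpha_1g\Big|\le C\eta\|g'\|_2 .$$

Let $a_js+b_j$ be the least squares affine approximation to $A_j$ on $I_j$, and let $h_j$ be the residual. Let $g$ be the primitive of $h_1$ that vanishes at the left endpoint of $I_1$. Since $h_1$ is orthogonal to affine functions, $g\in H_0^1(I_1)$ and $\int g=0$. By (A.8),

$$\|h_1\|_2^2=\int A_1h_1=-\int\alpha_1g\le C\eta\|h_1\|_2 .$$

Thus $\|h_1\|_2\le C\eta$. Relabeling the coordinates gives $\|h_j\|_2\le C\eta$ for every $j$.

It remains to compare the slopes. For $g\in H_0^1(I_j)$,

$$\Big|\int\alpha_jg-a_j\int g\Big|=\Big|\int h_jg'\Big|\le C\eta\|g'\|_2 .$$

Use this on both terms of (A.7) with $g=w_1$. Since $\int w_1=\int T_1w_1=1$, we obtain $|a_1-a_2|\le C\eta$. Likewise $|a_1-a_j|\le C\eta$ for all $j$. The lemma follows with $a=a_1$ and $b=(b_1,\ldots,b_J)$. □

PROOF OF THEOREM 2. The maps $p_G$, $G\in\mathcal F$, are uniformly Lipschitz. All suprema and infima over $\mathcal F$ may therefore be taken over a countable subset, and the tests are measurable. We show below that there are constants $c_1$ and $C_1$ such that, for admissible $s$ and $t$,

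$$(A.9)\qquad P(t\text{ beats }s)\le4e^{-c_1n\|s-t\|^2}\quad\text{if }\ \|s-t\|^2\ge C_1(\|s-\psi\|^2+n^{-1}).$$

Set $\gamma=c_1/4$. Let $s_0$ be a point of $\mathcal S$ closest to $\psi$, and put

$$r_0^2=C_1(\|s_0-\psi\|^2+n^{-1})+\frac{D+1}{\gamma n}.$$

For $r\ge r_0$, divide the points $t$ with $\|t-s_0\|>r$ into the shells $mr^2<\|t-s_0\|^2\le(m+1)r^2$, $m\ge1$. By (2.3) and (A.9),

$$P\{\mathcal R(s_0)>r\}\le4\sum_{m\ge1}e^{D+\gamma n(m+1)r^2-4\gamma nmr^2}\le4\sum_{m\ge1}e^{-\gamma nmr^2}\le Ce^{-\gamma nr^2}.$$

One of $\hat\psi$ and $s_0$ beats the other, so $\|\hat\psi-s_0\|\le\max\{\mathcal R(s_0),\mathcal R(\hat\psi)\}=\mathcal R(s_0)$. Integrating the tail bound gives $E\|\hat\psi-s_0\|^2\le r_0^2+C/n$, and (2.4) follows. □

PROOF OF (A.9). Let $Q_n$ be the empirical law of $W_1,\ldots,W_n$. We use three standard inequalities.

(i) If $\mathcal C$ is a class of sets of Vapnik–Chervonenkis dimension at most $J$ and $h\in L_2(Q)$, then $E\sup_{S\in\mathcal C}|(Q_n-Q)(h1_S)|\le Cn^{-1/2}\|h\|_{L_2(Q)}$. See [22], Lemma 2.6.18 and Theorems 2.6.7 and 2.14.1.

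(ii) Let $T=\sup_f|(Q_n-Q)f|$ over a countable class of functions that are bounded by $b$ and have variances at most $\omega^2$. Then $T\le2ET+C_0(\omega\sqrt{y/n}+by/n)$ with probability at least $1-e^{-y}$, where $C_0$ is universal. This is Talagrand's inequality in the form given in [15].

(iii) If $0\le f\le2$ and $Qf\le\lambda$, then $P(Q_nf>2\lambda)\le e^{-n\lambda/6}$. This is Chernoff's bound.

The set $\mathcal G=\{p_G\circ s-p_{G'}\circ t:G,G'\in\mathcal F\}$ is convex, and its members satisfy $|g|^2\le2$. Let $g^*$ be the element of smallest norm in its $L_2(Q)$ closure, and let $\Delta=\|g^*\|_{L_2(Q)}$. Then $|g^*|^2\le2$ and

$$Q\langle g^*,g\rangle\ge\Delta^2\quad\text{for all }g\in\mathcal G.$$

By Theorem 1 and condition 1, $\Delta\ge c\|s-t\|$.

Put $T=\sup_{g\in\mathcal G}|(Q_n-Q)\langle g^*,g\rangle|$. By (1.2), $p_{G,j}$ is a mixture, over $e\in\mathbb R^J$, of the indicators of the sets

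$$\{u:u_j>-e_j,\ u_j-u_k>e_k-e_j\text{ for all }k\ne j\}.$$

After a linear change of coordinates these sets are orthants. They form a class of dimension at most $J$, and so do their preimages under $s$ or $t$. Taking mixtures does not increase the supremum of a linear functional. Applying (i) with $h=g_j^*$, and summing over $j$ and over the two functions $s$ and $t$, we obtain $ET\le C\Delta n^{-1/2}$. This is at most $\Delta^2/8$ if $C_1$ is large.

The functions $\langle g^*,g\rangle$ are bounded by 2 and have variances at most $2\Delta^2$. By (ii) with $y=cn\Delta^2$, and by (iii), the inequalities

$$T\le\Delta^2/2,\qquad Q_n|g^*|^2\le2\Delta^2$$

hold with probability at least $1-2e^{-cn\Delta^2}$. On this event $Q_n\langle g^*,g\rangle\ge\Delta^2/2$ for every $g\in\mathcal G$. The Cauchy–Schwarz inequality then gives $Q_n|g|^2\ge\Delta^2/8$. In terms of the vector $v$ that defines the test,

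$$(A.10)\qquad |v|^2\ge n\Delta^2/8 .$$

Let $\mathbf m=(p_F(\psi(W_i)))_{i\le n}$ be the conditional mean of $\mathbf Y$, and let $\mathbf m_s=(p_F(s(W_i)))_{i\le n}\in K_s$. By Lemma A.1(a), if $C_1$ is large,

$$Q|p_F\circ\psi-p_F\circ s|^2\le C\|s-\psi\|^2\le\Delta^2/256.$$

By (iii), with probability at least $1-e^{-cn\Delta^2}$,

$$(A.11)\qquad |\mathbf m-\mathbf m_s|^2\le n\Delta^2/128 .$$

Condition on covariates for which (A.10) and (A.11) hold, so that $|\mathbf m-\mathbf m_s|\le|v|/4$. Since $v$ is the shortest vector in the closure of $K_s-K_t$, the infimum and the supremum in the definition of $\tau$ differ by $|v|^2$. Hence

$$\langle v,\mathbf m\rangle\ge\langle v,\mathbf m_s\rangle-|v|^2/4\ge\tau+|v|^2/4 .$$

If $t$ beats $s$, then $\langle v,\mathbf Y\rangle\le\tau$, and therefore $\langle v,\mathbf Y-\mathbf m\rangle\le-|v|^2/4$. Let $v_i$ be the $i$th block of $v$. The terms $\langle v_i,Y_i\rangle$ are conditionally independent, with ranges of length at most $\sqrt2|v_i|$. Hoeffding's inequality bounds the conditional probability by $e^{-|v|^2/16}\le e^{-n\Delta^2/128}$. Adding the exceptional probabilities proves (A.9). □

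PROOF OF THEOREM 3. The left inequalities hold because the logit model with $Q=\nu$ is a submodel. In that submodel, the Kullback–Leibler divergence between the laws of the sample under $t$ and $s$ is at most $n\|t-s\|^2/2$. Indeed, the Hessian of $\log(1+\sum_je^{u_j})$ is bounded by the identity matrix.

Put $\delta^2=R_n^0(\Psi)+1/n$. Some estimator in the logit model has risk at most $2\delta^2$ throughout $\Psi$. Its error is then less than $2\delta$ with probability at least $1/2$. Let $\mathcal T\subset\Psi$ be a finite set of points that are at least $4\delta$ apart and lie within distance $r$ of some $s\in\Psi$. The point of $\mathcal T$ nearest to the estimator recovers any true element of $\mathcal T$ with probability at least $1/2$. Fano's inequality gives $\frac12\log\#\mathcal T\le nr^2/2+\log2$, that is,

$$(A.12)\qquad \#\mathcal T\le4e^{nr^2}.$$

Since $\Psi$ is bounded, (A.12) also shows that the maximal separated sets used below exist and are finite.

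Let $k=\lceil1/\gamma\rceil$, and let $\mathcal S$ be a maximal $4\delta$-separated subset of $\Psi$. By (A.12), condition (2.3) holds for sample size $kn$ with $D=\log4$. Every member of $\Psi$ is within $4\delta$ of $\mathcal S$, so Theorem 2 gives (2.5).

If $\Psi$ is convex, take instead a maximal $4\sqrt k\,\delta$-separated subset $\mathcal S$. The map $t\mapsto s+(t-s)/\sqrt k$ sends the points of $\mathcal S$ within distance $r$ of $s$ to a $4\delta$-separated subset of $\Psi$ within distance $r/\sqrt k$ of $s$. By (A.12), there are at most $4e^{\gamma nr^2}$ such points. Theorem 2, now with sample size $n$, gives $R_n(\Psi)\le C\{R_n^0(\Psi)+1/n\}$.

Let $\ell$ be the diameter of $\Psi$. A constant estimator shows that $R_n(\Psi)\le\ell^2$. By convexity, $\Psi$ contains two points at distance $\frac12\min(\ell,n^{-1/2})$, and their divergence is at most $1/8$. The two-point bound ([21], Chapter 2) gives $R_n^0(\Psi)\ge c\min(\ell^2,1/n)$. The three bounds together prove (2.6). □

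PROOF OF THEOREM 4. Constants in this proof may also depend on $\beta$, $M$ and $d$, and we may assume that $n$ is large. Divide the segment from $x_1$ to $x_2$ into a bounded number of pieces, on each of which every member of $H(\beta,M)$ varies by at most $1/4$. We add the estimates for these pieces. It therefore suffices to treat the case $|g_j(x_2)-g_j(x_1)|\le1/4$ for all $j$.

Partition $[0,1]^d$ into cubes of side $h=1/\lceil n^{1/(2\beta+d)}\rceil$. Let $\mathcal E$ be the union of the one or two cubes containing $x_1$ and $x_2$, and let $\mu_{\mathcal E}$ be uniform on $\mathcal E$. Keep only the $N$ observations with $X_i\in\mathcal E$. Given $N$, they are independent and identically distributed, and they satisfy condition 1 with reference measure $\mu_{\mathcal E}$ and constant $L^2$.

Let $\bar g=\int g\,d\mu_{\mathcal E}$. The retained observations follow model (1.1) with utilities $z+g-\bar g$ and errors $\varepsilon+\bar g$. Because $B\ge M+1$, these errors satisfy condition 2 with $(1,L^2)$ in place of $(B,L)$.

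Let $\Psi$ consist of the functions $z+\pi(x)$ such that each $\pi_j$ is a polynomial of degree less than $\beta$ on each cube of $\mathcal E$, has mean zero under $\mu_{\mathcal E}$, and satisfies $|\pi_j|\le3/8$. For these functions $x\sim x'$ for all pairs, so they are admissible with constants $(1,L^2)$. They lie in an affine space of bounded dimension.

Take the Taylor polynomials of $g$ on the cubes and center them. This gives $\pi^*$ with $\sup_{\mathcal E}|\pi^*-(g-\bar g)|\le Ch^\beta$. Since $|g_j-\bar g_j|\le1/4+o(1)$ on $\mathcal E$, the function $z+\pi^*$ belongs to $\Psi$ for large $n$. By (2.7), the resulting estimate $\hat\pi$ satisfies

$$E\big\{\|\hat\pi-\pi^*\|^2_{L_2(\mu_{\mathcal E})}\,\big|\,N\big\}\le C\{h^{2\beta}+(N+1)^{-1}\},$$

where we set $\hat\pi=0$ if $N=0$. The variable $N$ is binomial with success probability at least $h^d/L$, so $E(N+1)^{-1}\le L/(nh^d)$. For these piecewise polynomials, the supremum norm is at most a constant times the $L_2(\mu_{\mathcal E})$ norm, uniformly in $h$. Thus $\hat\alpha=\hat\pi(x_2)-\hat\pi(x_1)$ has mean squared error at most $C\{h^{2\beta}+(nh^d)^{-1}\}$, which is the stated bound.

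For the lower bound, take logit errors and $Q=\nu$. Compare $g=0$ with the function whose first coordinate is $ch^\beta\chi((x-x_2)/h)$ and whose other coordinates vanish. Here $\chi$ is smooth and compactly supported, with $\chi(0)=1$, and $c$ is small. For large $n$ the two contrasts differ by $ch^\beta$, while the divergence is at most $Cnh^{2\beta+d}\le C$. The two-point bound completes the proof. □

PROOF OF COROLLARY 1. Let $q=d+1$ in case (a) and $q=d$ in case (b). Constants may now depend on $\beta$, $M$ and $d$. By the entropy bound for Hölder balls ([22], Theorem 2.7.1), a maximal $\epsilon$-separated subset of $\Psi$ has at most $\exp(C\epsilon^{-q/\beta})$ points. Theorem 2 with $\epsilon=n^{-\beta/(2\beta+q)}$ gives the upper bound.

For the lower bound, start from $\psi_j=z_j$. Perturb $\psi_2$ by a sum of disjoint smooth bumps in its $q$ nonparametric arguments, each with integral zero, width $h$, height $ch^\beta$ and an arbitrary sign. For small $c$ these functions belong to $\Psi$. Condition 3 is preserved, using $\beta\ge1$ in case (a). Condition 4 holds because $x\sim x'$ for all pairs, and condition 5 is unaffected.

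The Varshamov–Gilbert lemma ([21], Lemma 2.9) selects at least $\exp(ch^{-q})$ of these functions with mutual distances between $ch^\beta$ and $Ch^\beta$. Take $h$ to be a sufficiently small multiple of $n^{-1/(2\beta+q)}$. For large $n$, this family then violates the bound in (A.12), so it cannot be $4\delta$-separated. Hence $R_n^0(\Psi)+1/n\ge ch^{2\beta}$, which gives the lower bound. □
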